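# When can a secret key be distilled from a Gaussian source?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice, Bob and an eavesdropper Eve observe jointly Gaussian vectors, and Alice and Bob may use unlimited two-way public discussion. We determine, in all dimensions, exactly when the secret-key capacity is positive. It vanishes if and only if Eve can degrade her observation so that Alice's and Bob's become conditionally independent, and this is a semidefinite feasibility problem. Thus the Maurer–Wolf conjecture holds for Gaussian sources: there is no bipartite Gaussian bound information. The criterion also gives a sufficient condition for key agreement from arbitrary sources. Finally, we give a new converse, and a $3\times3\times4$ source of capacity zero on which the Gohari–Anantharam upper bound is positive. That bound is therefore not tight, and the refined Maurer–Wolf conjecture is false for general sources.

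## 1. Introduction

Alice, Bob and Eve observe $n$ independent samples of $X$, $Y$ and $Z$, respectively. Alice and Bob use private randomness and exchange finitely many public messages, with transcript $\Pi$. They output keys $K_A,K_B$ in a finite set $\mathcal K_n$. A rate $R$ is achievable if one can have $|\mathcal K_n|\ge e^{nR}$ and

$$\Pr(K_A\ne K_B)\to0,\qquad \log|\mathcal K_n|-H(K_A\mid \Pi,Z^n)\to0 .$$

The supremum of achievable rates is the secret-key capacity $S=S(X;Y\|Z)$ [4, 5].

### Previous results

Ling, Luzzi and Bloch [1] gave a lattice scheme for scalar Gaussian sources, and later made it optimal [2]. Watanabe and Oohama [3] found the optimal rates for vector Gaussian sources. These works use one-way communication, which for scalars yields a key only if $|\rho_{XY}|>|\rho_{XZ}|$. Two-way discussion can succeed against a much better informed eavesdropper [4]. The basic question is when it does.

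For general finite sources, the known characterizations of $S>0$ involve blocks of unbounded length [11, 12]. Maurer and Wolf [6] conjectured that $S=0$ exactly when the *intrinsic information*

$$I(X;Y\!\downarrow\! Z)=\inf_{P_{J|Z}} I(X;Y\mid J)$$

vanishes. A counterexample is said to have *bound information* [7]. Pauwels, Gisin and Renner [8] found the first one in 2026. Their proof that $S=0$ is an instance of the best known upper bound, due to Gohari and Anantharam [9]:

$$S\le B_{\rm GA}:=\inf_{P_{J|XYZ}}\Big[I(X;Y\mid J)+\max_{UV-XY-ZJ}\big(I(U;J\mid V)-I(U;Z\mid V)\big)\Big].$$

Their example is consistent with the *refined Maurer–Wolf conjecture* stated by Abin and Gohari [10]. This says that $S=0$ if and only if there is a $J$ such that $X\perp Y\mid J$ and $P_{Z|XY}$ is less noisy than $P_{J|XY}$. Abin and Gohari also conjectured that $B_{\rm GA}$ is not always tight. To my knowledge, both questions have remained open.

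For Gaussian sources, the known two-way method is advantage distillation from two points on each side [4, 12, 13]. It settles real scalar sources, but already leaves an open set of complex scalar sources undecided (Section 5). One might expect bound information in this gap, since bound entangled Gaussian states [14] and multipartite Gaussian bound information [15] both exist.

### New results

Write $\Sigma_{XY}=\mathbb E XY^T$, and similarly for other pairs. After a linear change of Eve's coordinates, discarding redundant ones, we may assume $\operatorname{Cov}Z=I$.

**Theorem 1.** *Let $X,Y,Z$ be centered, jointly Gaussian real vectors of any finite dimensions, with $\operatorname{Cov}Z=I$. The following are equivalent.*

- **(a)** $S(X;Y\|Z)=0$.
- **(b)** $I(X;Y\!\downarrow\! Z)=0$.
- **(c)** *$\Sigma_{XY}=\Sigma_{XZ}W\Sigma_{ZY}$ for some symmetric $W$ with $0\preceq W\preceq I$.*
- **(d)** *For all complex vectors $u,v$,*
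$$|u^*\Sigma_{XY}v|+|u^*(\Sigma_{XY}-\Sigma_{XZ}\Sigma_{ZY})v|\le|\Sigma_{ZX}u|\,|\Sigma_{ZY}v| .$$

*If these conditions fail, two public messages suffice for a positive rate.*

The criterion does not involve $\operatorname{Cov}X$ or $\operatorname{Cov}Y$. Hence no amount of independent Gaussian noise at Alice and Bob can reduce a positive capacity to zero.

**Corollary.** *For real scalar Gaussian sources, and for jointly circularly symmetric complex scalar Gaussian sources, $S=0$ if and only if $\rho_{XY}=t\,\rho_{XZ}\rho_{ZY}$ for some $t\in[0,1]$. In particular, almost every such complex source has positive capacity.*

The positive half of Theorem 1 extends to all sources.

**Theorem 2.** *Let $(X,Y,Z)$ be any source. Let $\phi=\phi(X)$ and $\psi=\psi(Y)$ be centered, square-integrable and complex-valued. Put $\phi_Z=\mathbb E[\phi|Z]$ and $\psi_Z=\mathbb E[\psi|Z]$. Then $S(X;Y\|Z)>0$ whenever*

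$$|\mathbb E\phi\bar\psi|+|\mathbb E\phi\bar\psi-\mathbb E\phi_Z\bar\psi_Z|>\|\phi_Z\|_2\|\psi_Z\|_2 .$$

For general sources, on the other hand, the known converses do not detect every source of capacity zero.

**Theorem 3.** *Let $X,Y\in\{0,1,2\}$ and $Z=(s,t)\in\{\pm1\}^2$ have the law*

$$\big(p(x,y,s,t)\big)_{x,y}=\frac1{908}\begin{pmatrix}25&25+10s&25+10t\\ 25+10s&26+20s&25+10s+10t+2st\\ 25+10t&25+10s+10t-2st&26+20t\end{pmatrix}.$$

*Then $S(X;Y\|Z)=0<B_{\rm GA}$. Hence the Gohari–Anantharam bound is not tight, and the refined Maurer–Wolf conjecture is false.*

Theorems 1 and 2 concern positivity. They do not give the value of a positive capacity, and the rates obtained may be very small.

Sections 2–5 prove Theorem 1; the main step is Section 4. Section 6 proves Theorem 2. Section 7, which can be read independently, proves Theorem 3.

## 2. Preliminaries

We use two standard facts.

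1. $S\le I(X;Y\!\downarrow\! Z)$ [5, 6]. The proof uses only the chain rule, data processing and Fano's inequality, so it holds for general alphabets.
2. If Alice, Bob and Eve observe finite-valued $U,Q,T$, every rate below $H(U|T)-H(U|Q)$ is achievable with one message from Alice [4, 5, 16].

A *filter* acts on a block of samples of fixed length. Alice and Bob each accept or reject the block, using their own data and private randomness. Alice also outputs a bit $U$. The following reduction goes back to [4, 11].

**Lemma 1.** *Suppose that both parties accept with positive probability. Suppose that, conditionally on this event, $H(U|Y)<H(U|Z)$, where $Y$ and $Z$ denote Bob's and Eve's data for the block. Then a positive rate is achievable with two messages.*

*Proof.* Work under the conditional law. Choose a finite quantization $Q$ of $Y$ with $H(U|Q)<H(U|Z)$.

Round $\Pr(U=1|Z)$ randomly, without bias, to a neighboring point $T$ of a finite grid in $[0,1]$. Now regenerate $U$ with $\Pr(U=1|T,Z)=T$. This preserves the law of $(U,Z)$ and makes $U-T-Z$ a Markov chain. For a fine grid, $H(U|T)>H(U|Q)$.

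Apply fact 2. Reliability depends only on the law of $(U,Q)$, and secrecy against $T$ implies secrecy against $Z$. Bob announces which blocks he accepts. Alice announces hers and sends the one-way message for the jointly accepted blocks. With probability tending to one these are at least a fixed positive fraction of all blocks; otherwise the parties output private uniform keys. ∎

The next lemma is a relative of the Kalman–Yakubovich–Popov lemma. Its proof uses a unitary diagonalization, as in Rantzer [17].

**Lemma 2.** *For real matrices $L_1,L_2,C$ of compatible sizes, the following are equivalent.*

- **(i)** *$C=L_1^TWL_2$ for some symmetric $W$ with $0\preceq W\preceq I$.*
- **(ii)** *$|u^*Cv|+|u^*(C-L_1^TL_2)v|\le|L_1u|\,|L_2v|$ for all complex $u,v$.*

*Proof.* Assume (i). The left side of (ii) is at most

$$|W^{1/2}L_1u|\,|W^{1/2}L_2v|+|(I-W)^{1/2}L_1u|\,|(I-W)^{1/2}L_2v|,$$

and Cauchy–Schwarz gives (ii).

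Assume (ii). Let $\mathcal C$ be the convex cone of all tuples $(A_1+A_2,\,B_1+B_2,\,D_1,\,D_2)$ for which

$$M_i=\begin{pmatrix}A_i&D_i\\ D_i^T&B_i\end{pmatrix}\succeq0,\qquad i=1,2 .$$

It is closed, because the first two entries determine $\operatorname{Tr}M_1+\operatorname{Tr}M_2$. We claim that it contains

$$\zeta=(L_1^TL_1,\ L_2^TL_2,\ C,\ L_1^TL_2-C).$$

If not, there is a functional

$$(A,B,D_1,D_2)\mapsto\operatorname{Tr}(PA)+\operatorname{Tr}(QB)+2\operatorname{Tr}(E_1^TD_1)+2\operatorname{Tr}(E_2^TD_2),$$

with $P,Q$ symmetric, that is nonnegative on $\mathcal C$ and negative at $\zeta$. Nonnegativity means that $\left(\begin{smallmatrix}P&E_i\\ E_i^T&Q\end{smallmatrix}\right)\succeq0$ for $i=1,2$. So we can write $P=U_iU_i^T$, $Q=V_iV_i^T$ and $E_i=U_iV_i^T$, where all four factors have the same number of columns.

Factors with equal Gram matrices differ by an orthogonal matrix on the right. Hence $E_2=U_1OV_1^T$ with $O$ orthogonal. Diagonalize $O=\sum_j\omega_je_je_j^*$ over $\mathbb C$, with $|\omega_j|=1$, and put $u_j=U_1e_j$, $v_j=V_1e_j$. The value of the functional at $\zeta$ is

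$$\sum_j\Big(|L_1u_j|^2+|L_2v_j|^2+2\operatorname{Re}\big[u_j^*Cv_j+\bar\omega_j\,u_j^*(L_1^TL_2-C)v_j\big]\Big).$$

By (ii), the $j$th term is at least $(|L_1u_j|-|L_2v_j|)^2\ge0$. This contradiction proves the claim.

With $L=(L_1\ L_2)$, we now have $0\preceq M_1\preceq L^TL$, where $M_1$ has upper right block $C$. Let $L^+$ be the pseudoinverse. Then $W=(L^+)^TM_1L^+$ satisfies $0\preceq W\preceq I$ and $L^TWL=M_1$, which gives (i). ∎

## 3. From an estimation advantage to a key

Consider a source on real Euclidean spaces of the form

$$p_{XY}(x,y)=\mu_1(x)\mu_2(y)\,e^{\langle x,Cy\rangle},\qquad Z=L_1X+L_2Y+N. \tag{1}$$

Here $\mu_1,\mu_2$ are positive and continuous, and $N$ is standard Gaussian and independent of $(X,Y)$. Every nonsingular Gaussian source has this form after an invertible linear change of $Z$.

**Lemma 3.** *Let $Y_0$ be a random vector in Bob's space, with any law, independent of $N$. Put*

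$$\xi=CY_0+L_1^TN,\qquad Z_0=L_2Y_0+N .$$

*Suppose that some bounded continuous real function $\Psi$ satisfies*

$$\big\|\mathbb E[\Psi(\xi)\mid Y_0]\big\|_2>\big\|\mathbb E[\Psi(\xi)\mid Z_0]\big\|_2 . \tag{2}$$

*Then the source (1) has a filter as in Lemma 1.*

*Proof.* Let $\gamma$ be the density of $N$ and $\nu$ the law of $Y_0$.

*Step 1: regularizing $\nu$.* Both sides of (2) are weakly continuous in $\nu$. Indeed, the square of the left side is the $\nu$-integral of a bounded continuous function. The square of the right side is $\int a_\nu^2/d_\nu\,dz$, where

$$d_\nu(z)=\int\gamma(z-L_2y)\,\nu(dy),\qquad a_\nu(z)=\int\gamma(z-L_2y)\,\Psi\big(Cy+L_1^T(z-L_2y)\big)\,\nu(dy).$$

Under weak convergence these functions converge pointwise, and $d_\nu$ converges in $L^1$ by Scheffé's lemma. Since $a_\nu^2/d_\nu\le\|\Psi\|_\infty^2d_\nu$, the integrals converge. We may therefore assume that $\nu$ has a bounded, compactly supported density $g$.

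*Step 2: replacing $\Psi$.* For bounded, compactly supported real $\varphi$, define

$$\hat\varphi(s)=\int\varphi(x)\,e^{\langle x,s\rangle-|L_1x|^2/2}\,dx .$$

These functions are dense in $L^2$ of the law of $\xi$. To see this, note that $\xi$ has all exponential moments. If $h$ is orthogonal to every $\hat\varphi$, then $\mathbb E[h(\xi)e^{\langle x,\xi\rangle}]=0$ for all $x$, so $h(\xi)=0$ by uniqueness of Laplace transforms. Conditional expectations are $L^2$ contractions, so (2) holds with some $\hat\varphi$ in place of $\Psi$.

*Step 3: Alice's weight.* Let $f$ be the uniform probability density on the ball $\{|x|\le\rho\}$, plus $\rho|\varphi|$. Jensen's inequality gives $\hat f\ge e^{-\|L_1\|^2\rho^2/2}$ everywhere. Also, as $\rho\to0$,

$$\mathbb E[\hat f(\xi)\mid Y_0=y]=\int f(x)e^{\langle x,Cy\rangle}dx\to1$$

uniformly on the support of $g$. Thus we can fix $\rho>0$ such that

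$$\Delta:=\mathbb E\frac{\mathbb E[\hat\varphi(\xi)|Y_0]^2}{\mathbb E[\hat f(\xi)|Y_0]}-\mathbb E\frac{\mathbb E[\hat\varphi(\xi)|Z_0]^2}{\mathbb E[\hat f(\xi)|Z_0]}>0 .$$

*Step 4: the filter.* Let $0<\tau\le\rho/2$. Alice accepts with output $U=\pm1$ with probability $c\,(f(x)\pm\tau\varphi(x))/\mu_1(x)$. Bob accepts with probability $c\,g(y)/\mu_2(y)$. By compact support, these are valid probabilities for a small $c>0$.

Given that both accept, the density of $(U,Y,Z)$ at $(\pm1,y,z)$ is proportional to

$$g(y)\,\gamma(z-L_2y)\;(\hat f\pm\tau\hat\varphi)\big(Cy+L_1^T(z-L_2y)\big).$$

The first two factors are the density of $(Y_0,Z_0)$. Hence

$$\mathbb E[U|Y=y]=\tau\,\frac{\mathbb E[\hat\varphi(\xi)|Y_0=y]}{\mathbb E[\hat f(\xi)|Y_0=y]},$$

and likewise for $Z$ and $Z_0$. Both conditional means are at most $\tau/\rho$ in absolute value. A sign with mean $m$ has entropy $\log2-m^2/2+O(m^4)$. Therefore

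$$H(U|Z)-H(U|Y)=\frac{\tau^2\Delta}{2\,\mathbb E\hat f(\xi)}+O(\tau^4),$$

which is positive for small $\tau$. ∎

## 4. The main estimate

Identify $\mathbb C$ with $\mathbb R^2$, with $\langle x,x'\rangle=\operatorname{Re}\bar xx'$. Put $\gamma_s(x)=(2\pi s)^{-1}e^{-|x|^2/(2s)}$. Let $N_1,N_2$ be independent with density $\gamma_1$.

**Proposition 4.** *Let $c_0,c_1\in\mathbb C$ and $\kappa>0$. Put $\theta=c_0-c_1$ and $\alpha=|\theta|^2+\kappa^2$, and assume*

$$\eta:=(|c_0|+|c_1|)^2-\alpha>0 .$$

*Then there are a complex random variable $V$, independent of $(N_1,N_2)$, and a real Schwartz function $\Psi$ on $\mathbb C$, such that $\xi=c_0V+\theta N_1+\kappa N_2$ satisfies*

$$\big\|\mathbb E[\Psi(\xi)\mid V]\big\|_2>\big\|\mathbb E[\Psi(\xi)\mid V+N_1,\,N_2]\big\|_2 .$$

The idea is as follows. When $V$ and $\Psi$ are Gaussian, both sides are explicit. The formulas remain meaningful for some negative variances, and there the inequality is easy to satisfy. We then move the parameters back to positive variances in small steps. Each step is compensated by a truncated Taylor series, as in the pole-pushing proof of Runge's theorem. The condition $\eta>0$ keeps Eve's integral finite along the whole path.

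*Proof.* Both $c_0$ and $c_1$ are nonzero, since otherwise $\eta=-\kappa^2$. For parameters $(b,\lambda)$, put $m=\theta+c_1/b$ and define

$$g_b(y)=e^{-(b-1)|y|^2/2},\qquad D_b(z)=b^{-1}e^{-(1-1/b)|z|^2/2},$$

$$F_{b,\lambda}(z,w)=D_b(z)\,\gamma_{\lambda+|c_1|^2/b}(mz+\kappa w),\qquad G_\lambda(y)=\gamma_{\lambda+\alpha}(c_0y).$$

Completing the square gives $g_b(y)\gamma_1(z-y)=D_b(z)\gamma_{1/b}(y-z/b)$. So for $b>0$ and $\lambda>0$,

$$\begin{aligned}D_b(z)&=\int g_b(y)\gamma_1(z-y)\,dy,\\ F_{b,\lambda}(z,w)&=\int g_b(y)\gamma_1(z-y)\,\gamma_\lambda(c_1y+\theta z+\kappa w)\,dy,\\ G_\lambda(y)&=\mathbb E\,\gamma_\lambda(c_0y+\theta N_1+\kappa N_2).\end{aligned}\tag{3}$$

The explicit definitions are holomorphic in $(b,\lambda)\in\mathbb C^2$ wherever $b$, $\lambda+|c_1|^2/b$ and $\lambda+\alpha$ are nonzero. For complex $b$, the expression $|mz+\kappa w|^2$ is to be read as

$$b^{-2}|c_1z|^2+2b^{-1}\langle c_1z,\theta z+\kappa w\rangle+|\theta z+\kappa w|^2 .$$

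Call a pair $(q,p)$ of real polynomials *admissible* if $q$ has nonnegative coefficients and $q(0)=1$. Then $q(-\partial_b)g_b=q(|y|^2/2)\,g_b\ge g_b$. The first line of (3) gives

$$q(-\partial_b)D_b\ge D_b\qquad(b>0). \tag{4}$$

For real parameters, define Bob's and Eve's values by

$$\mathcal B=\int_{|y|\le1}\big[q(-\partial_b)g_b\big]\,\big[p(-\partial_\lambda)G_\lambda\big]^2dy,\qquad \mathcal E=\iint\frac{\big[q(-\partial_b)p(-\partial_\lambda)F_{b,\lambda}\big]^2}{q(-\partial_b)D_b}\,\gamma_1(w)\,dz\,dw .$$

After taking the partial derivatives, we evaluate these on the curve

$$\lambda(b)=\eta-|c_1|^2/b,\qquad b>b_*:=|c_1|^2/(\alpha+\eta).$$

On this curve $\lambda+|c_1|^2/b=\eta$ and $\lambda+\alpha>0$. Call $b$ *good* if $\mathcal B>\mathcal E$ at $(b,\lambda(b))$ for some admissible pair.

**Step 1: Eve's integrand decays along the curve.** At $\lambda=\lambda(b)$,

$$\frac{F_{b,\lambda}(z,w)^2\gamma_1(w)}{D_b(z)}=\frac{e^{-Q_b(z,w)/2}}{(2\pi)^3\,b\,\eta^2},\qquad Q_b=\Big(1-\frac1b\Big)|z|^2+|w|^2+\frac2\eta|mz+\kappa w|^2 .$$

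We claim that the Hermitian form $Q_b$ is positive definite for every $b>0$. Its $|w|^2$ coefficient is positive, and its determinant is

$$\Big(1-\frac1b\Big)\Big(1+\frac{2\kappa^2}\eta\Big)+\frac{2|m|^2}\eta .$$

This is positive for $b>1$. It is also positive for $b=1$, where $m=c_0\ne0$. For $0<b<1$,

$$\begin{aligned}b^2|m|^2&=|bc_0+(1-b)c_1|^2=b|c_0|^2+(1-b)|c_1|^2-b(1-b)|\theta|^2\\&=\big(b|c_0|-(1-b)|c_1|\big)^2+b(1-b)(\eta+\kappa^2).\end{aligned}$$

So $|m|^2\ge(1/b-1)(\eta+\kappa^2)$, and the determinant is at least $1/b-1>0$.

**Step 2: a good point exists.** Take $p=q=1$ and let $b\downarrow b_*$. Then $\lambda(b)+\alpha\downarrow0$, so $\int_{|y|\le1}G_{\lambda(b)}^2\to\infty$ and $\mathcal B\to\infty$. By Step 1, applied at $b_*$, the value $\mathcal E$ stays bounded. Hence some $b_0>b_*$ is good.

**Step 3: goodness propagates to larger $b$.** Fix $b_1>\max(b_0,1,|c_1|^2/\eta)$. There are $r,K>0$ such that the following holds for every $b'\in[b_0,b_1]$. Let $\Omega$ be the closed complex polydisc of radius $3r$ about $(b',\lambda(b'))$. Then $g,D,F,G$ are holomorphic in their parameters near $\Omega$, and

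$$\sup_{(\beta,\ell)\in\Omega}\frac{|F_{\beta,\ell}(z,w)|^2\,\gamma_1(w)}{D_{b'}(z)}\le Ke^{-(|z|^2+|w|^2)/K}. \tag{5}$$

Indeed, the quotient is a continuous prefactor times the exponential of a real quadratic form in $(z,w)$. The coefficients of this form are continuous in $(\beta,\ell,b')$, and at the center of $\Omega$ the form is $-Q_{b'}/2$. Step 1 and compactness of $[b_0,b_1]$ give (5).

Suppose that $b\ge b_0$ is good, with pair $(q,p)$. Let $b<b'\le b_1$, and suppose that $\delta=b'-b$ and $\delta'=\lambda(b')-\lambda(b)$ are both at most $r$. Put

$$e_j(t)=\sum_{k=0}^j\frac{t^k}{k!},\qquad q_j(t)=q(t)\,e_j(\delta t),\qquad p_j(t)=p(t)\,e_j(\delta't).$$

The pair $(q_j,p_j)$ is admissible **because $\delta>0$**.

Let $H$ be holomorphic near $\Omega$, and put $\tilde H=q(-\partial_b)p(-\partial_\lambda)H$. The number

$$\big(q_j(-\partial_b)\,p_j(-\partial_\lambda)H\big)\big(b',\lambda(b')\big) \tag{6}$$

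is a partial sum of the Taylor series of $\tilde H$ about $(b',\lambda(b'))$, evaluated at $(b,\lambda(b))$. It therefore converges to $\tilde H(b,\lambda(b))$ as $j\to\infty$.

By Cauchy's estimates, the absolute value of (6) is at most four times the supremum of $|\tilde H|$ on the concentric polydisc of radius $2r$. A second application bounds this by $K'\sup_\Omega|H|$, where $K'$ depends only on $p,q,r$.

Apply this to $F$, and apply its one-variable version to $g$, $D$ and $G$. The integrands of $\mathcal B$ and $\mathcal E$ for $(b';q_j,p_j)$ converge pointwise to those for $(b;q,p)$. By (4) and (5), Eve's integrands are all bounded by $K'^2Ke^{-(|z|^2+|w|^2)/K}$. Fatou's lemma and dominated convergence give

$$\liminf_j\mathcal B(b';q_j,p_j)\ge\mathcal B(b;q,p)>\mathcal E(b;q,p)=\lim_j\mathcal E(b';q_j,p_j).$$

So $b'$ is good. The number $r$ does not depend on the polynomials, and $\lambda(\cdot)$ is uniformly continuous on $[b_0,b_1]$. Finitely many steps therefore show that $b_1$ is good.

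**Step 4: conclusion.** We have $b_1>1$ and $\lambda_1:=\lambda(b_1)>0$. Let $(q,p)$ be a pair showing that $b_1$ is good, and put

$$g(y)=q(|y|^2/2)\,g_{b_1}(y),\qquad \Psi=p(-\partial_\lambda)\gamma_\lambda\big|_{\lambda=\lambda_1}.$$

Then $g$ is positive and integrable, and $\Psi$ is a Schwartz function. Let $V$ have density $g/\!\int\! g$. Note that $\xi=c_1V+\theta(V+N_1)+\kappa N_2$. Differentiating (3) under the integral signs gives

$$\big\|\mathbb E[\Psi(\xi)|V]\big\|_2^2\ \ge\ \frac{\mathcal B}{\int g}\ >\ \frac{\mathcal E}{\int g}\ =\ \big\|\mathbb E[\Psi(\xi)|V+N_1,N_2]\big\|_2^2 .\qquad∎$$

## 5. Proof of Theorem 1

Lemma 2 with $(L_1,L_2,C)=(\Sigma_{ZX},\Sigma_{ZY},\Sigma_{XY})$ shows that (c) and (d) are equivalent.

If (c) holds, put $J=W^{1/2}Z+(I-W)^{1/2}N'$, with $N'$ an independent standard Gaussian. Then $\operatorname{Cov}J=I$ and $\operatorname{Cov}(X,Y|J)=\Sigma_{XY}-\Sigma_{XZ}W\Sigma_{ZY}=0$. This gives (b), and (b) implies (a) by fact 1.

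It remains to construct a filter when (c) fails.

**Canonical form.** Alice and Bob first add independent standard Gaussian noise to their observations. This changes no matrix in (c), and it makes the joint covariance nonsingular. We may thus write the source in the form (1).

Condition (i) of Lemma 2 fails for the matrices $L_1,L_2,C$ of (1). Suppose it held with some $W$, and put $J=W^{1/2}Z+(I-W)^{1/2}N'$ in the coordinates of (1). Then $J$ is $W^{1/2}(L_1X+L_2Y)$ plus independent standard Gaussian noise. Its likelihood contains the factor $e^{-\langle x,Cy\rangle}$, which cancels the coupling in (1). Hence $X\perp Y\mid J$.

In Eve's original coordinates, $W'=\operatorname{Cov}(\mathbb E[Z|J])$ satisfies $0\preceq W'\preceq I$. Since $(X,Y)-Z-J$ is a Markov chain,

$$0=\operatorname{Cov}(X,Y|J)=\Sigma_{XY}-\Sigma_{XZ}W'\Sigma_{ZY}.$$

This contradicts the failure of (c).

By Lemma 2, there are therefore nonzero complex vectors $u,v$ with

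$$|u^*Cv|+|u^*(C-L_1^TL_2)v|>|L_1u|\,|L_2v|. \tag{7}$$

Give Eve, in addition, $\epsilon X$ and $\epsilon Y$, each in fresh standard Gaussian noise. This can only help her. It preserves the form (1) and the product $L_1^TL_2$, and it preserves (7) for small $\epsilon>0$. It also makes $L_1u$ and $L_2v$ linearly independent over $\mathbb C$.

**Reduction to the plane.** Scale $v$ so that $|L_2v|=1$, and put

$$c_0=u^*Cv,\qquad c_1=u^*(C-L_1^TL_2)v,\qquad \theta=c_0-c_1=(L_1u)^*L_2v .$$

Then $L_1u=\bar\theta L_2v+\kappa e$, where $\kappa>0$ and $e$ is a unit vector orthogonal to $L_2v$. Thus $\alpha=|\theta|^2+\kappa^2=|L_1u|^2$, and (7) says that $\eta>0$. Take $V$ and $\Psi$ from Proposition 4.

Combine two samples of the source as the real and imaginary parts of complex vectors. With the real inner product $\operatorname{Re}x^*x'$, this two-sample source again has the form (1), with the same matrices. Set $Y_0=Vv$, $N_1=(L_2v)^*N$ and $N_2=e^*N$. Then $N_1,N_2$ are independent with density $\gamma_1$, and

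$$u^*(CY_0+L_1^TN)=c_0V+\theta N_1+\kappa N_2 .$$

In an orthonormal basis starting with $L_2v$ and $e$, the coordinates of $Z_0=L_2Y_0+N$ are $V+N_1$, $N_2$, and further noise independent of $(V,N_1,N_2)$. So the function $s\mapsto\Psi(u^*s)$ satisfies (2). Lemmas 3 and 1 give a positive rate with two messages. ∎

**Proof of the Corollary.** For real scalars the statement is (c). For circular complex scalars, the cross-covariances are $2\times2$ matrices of complex multiplication, so they commute with rotation by $90^\circ$. Averaging $W$ with its conjugate by this rotation preserves (c) and replaces $W$ by $tI$. ∎

**Comparison with advantage distillation.** The test of [12, Corollary 1] gives a key if there are points $x_1,x_2,y_1,y_2$ with

$$D_{1/2}\big(P_{Z|x_1y_1}\,\|\,P_{Z|x_2y_2}\big)<\log\frac{p(x_1,y_1)p(x_2,y_2)}{p(x_1,y_2)p(x_2,y_1)},$$

where $D_{1/2}$ is the Rényi divergence of order $1/2$. For the source (1), this reads $|L_1u+L_2v|^2<4u^TCv$, with the *real* vectors $u=x_1-x_2$ and $v=y_1-y_2$. Both sides are additive over samples, so choosing the four points in longer blocks does not help.

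For nonsingular real or complex scalar sources, $C$ and $C-L_1^TL_2$ are positive multiples of $\rho_{XY}$ and $\rho_{XY}-\rho_{XZ}\rho_{ZY}$. Optimizing over $u,v$ shows that the test succeeds exactly when

$$\operatorname{Re}\big[\bar\rho_{XY}(\rho_{XY}-\rho_{XZ}\rho_{ZY})\big]>0 .$$

For real scalars this is already the right answer. For complex scalars the test fails on the whole disc with diameter $[0,\rho_{XZ}\rho_{ZY}]$. By the Corollary, the capacity vanishes only on that diameter.

## 6. Proof of Theorem 2

View $V=(\phi,\psi)$ as a vector in $\mathbb R^4$, and let $T=\mathbb E[V|Z]$. Let $T',R'$ be independent centered Gaussian vectors with the covariances of $T$ and $V-T$. Consider the Gaussian source $(X',Y')=T'+R'$, $Z'=T'$. It has the same second moments as $(\phi,\psi,T)$. After whitening $Z'$, it violates (d) with $u=v=(1,-i)^T$.

Section 5 gives a filter on two samples of this source. For some finite quantization $Q$ of Bob's data, it satisfies $H(U|Q)<H(U|Z')$ conditionally on acceptance. From now on, $T'$, $R'$ and $Z'$ denote pairs of independent samples.

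Let $w_{ab}(x)$ be the probability that both parties accept and $(U,Q)=(a,b)$, given their joint input $x\in\mathbb R^8$. Both parties begin by adding Gaussian noise, so $w_{ab}$ is bounded and Lipschitz.

Apply this filter to $V_\ell\in\mathbb R^8$, the pair of normalized sums $\ell^{-1/2}\sum_{j\le\ell}V^{(j)}$ over two independent sequences of the original source. Each party can compute its own part. Let $T_\ell$ be the corresponding sums of $T$.

Given Eve's samples, $V_\ell-T_\ell$ is a normalized sum of independent centered vectors. For almost every realization of her samples, the strong law of large numbers gives convergence of its covariance and Lindeberg's condition. Its conditional law therefore converges to that of $R'$. Weak convergence is uniform over the translates of a bounded Lipschitz function, so almost surely

$$\Pr(\text{accept},a,b\mid Z^{2\ell})-\bar w_{ab}(T_\ell)\to0,\qquad\text{where }\bar w_{ab}(t)=\mathbb E\,w_{ab}(t+R').$$

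Also, $T_\ell$ converges in law to $T'$. Hence the vector of these conditional probabilities converges in law to its Gaussian counterpart.

The acceptance probability and $H(U|Q,\text{accept})$ therefore converge to their Gaussian values. So does $\Pr(\text{accept})\,H(U|Z^{2\ell},\text{accept})$, which is the expectation of a fixed bounded continuous function of that vector. The strict entropy inequality thus holds for large $\ell$, and Lemma 1 applies. ∎

## 7. A matrix converse and the proof of Theorem 3

A variable $J$ with $X\perp Y\mid J$ amounts to a factorization $p(x,y)=\operatorname{Tr}A_xB_y$ with *diagonal* nonnegative matrices. We allow the matrices not to commute.

This idea was suggested by recent certificates for quantum states with zero key [19, 20]. Those results concern a stronger, purifying eavesdropper, and we do not use them. We do use the known link between $\chi^2$ inequalities and the less-noisy order [18], and we include that argument.

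On real $d\times d$ matrices, let $\langle H,H'\rangle=d^{-1}\operatorname{Tr}(H^TH')$, with norm $\|\cdot\|$.

**Proposition 5.** *Let the law of a finite source be proportional to $w(x,y,z)\ge0$. Suppose there are positive definite matrices $A_x,B_y$ and matrices $\Xi_z$ with $\langle I,\Xi_z\rangle=1$ such that, for all $x,y$ and all matrices $H$,*

$$\sum_zw(x,y,z)\,\Xi_z=A_xB_y, \tag{8}$$

$$\sum_zw(x,y,z)\,\langle H,\Xi_z\rangle^2\le\langle H,A_xHB_y\rangle. \tag{9}$$

*Then $S(X;Y\|Z)=0$.*

*Proof.* Condition (9) is an inequality between positive semidefinite operators on the space of matrices. Such inequalities are preserved by tensor products, as are the other hypotheses. So we may let $x,y,z$ denote blocks of $n$ samples. Rescaling $w$ and the $A_x$ together, we may also assume that $w$ is the probability law. Pairing (8) with $I$ gives $\sum_zw(x,y,z)=\langle A_x,B_y\rangle$.

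Fix a function $g(y)\ge0$. For a real function $f(x)$, let $P_f(y)$ and $P_f(z)$ be the marginals of $f(x)g(y)w(x,y,z)$. We claim that, for $f>0$ and any real $\varphi$,

$$\sum_z\frac{P_\varphi(z)^2}{P_f(z)}\ge\sum_y\frac{P_\varphi(y)^2}{P_f(y)}. \tag{10}$$

Terms with zero denominator have zero numerator and are omitted.

Put

$$A=\sum_x f(x)A_x,\qquad \Phi=\sum_x\varphi(x)A_x,\qquad B=\sum_y g(y)B_y,\qquad H=A^{-1}\Phi,$$

and let $h(z)=\langle H,\Xi_z\rangle$. By (8) and (9), the left side of (10) is at least

$$\sum_z\big(2P_\varphi h-P_fh^2\big)\ge2\langle H,\Phi B\rangle-\langle H,AHB\rangle=\langle H,\Phi B\rangle=\sum_yg(y)\,\|A^{-1/2}\Phi B_y^{1/2}\|^2 .$$

On the other hand,

$$P_\varphi(y)=g(y)\big\langle A^{-1/2}\Phi B_y^{1/2},\,A^{1/2}B_y^{1/2}\big\rangle,\qquad P_f(y)=g(y)\,\|A^{1/2}B_y^{1/2}\|^2 .$$

Cauchy–Schwarz now gives (10).

For $f\ge0$, define

$$\Theta(f)=\sum_zP_f(z)\log P_f(z)-\sum_yP_f(y)\log P_f(y).$$

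Its second derivative at $f>0$ in direction $\varphi$ is the difference of the two sides of (10). So $\Theta$ is convex, by continuity on the whole closed orthant. It is also homogeneous of degree one, since the two marginals have the same mass. Hence $\Theta(\sum_kf_k)\le\sum_k\Theta(f_k)$.

For any protocol, the probability of a transcript $\pi$ and keys $k,k'$, given $(x,y)$, has the product form $f_{\pi,k}(x)\,g_{\pi,k'}(y)$. Apply the last inequality to the functions $f_{\pi,k}$, with $g=\sum_{k'}g_{\pi,k'}$, and sum over $\pi$. This gives

$$H(K_A\mid\Pi,Z^n)\le H(K_A\mid\Pi,Y^n).$$

The product form also shows that $K_A-(\Pi,Y^n)-K_B$ is a Markov chain. By Fano's inequality, the right side is at most $\log2+\Pr(K_A\ne K_B)\log|\mathcal K_n|$. Reliability and secrecy then force $\log|\mathcal K_n|$ to stay bounded, so $S=0$. ∎

**Proof of Theorem 3.** Take $d=2$ and

$$M_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad M_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad A_0=B_0=5I,\quad A_i=B_i=5I+M_i\ \ (i=1,2).$$

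The matrices $I,M_1,M_2,M_1M_2$ are orthonormal. Write

$$A_xB_y=a_0I+a_1M_1+a_2M_2+a_3M_1M_2 .$$

Using $M_i^2=I$ and $M_2M_1=-M_1M_2$, one checks that

$$908\,p(x,y,s,t)=a_0+2(a_1s+a_2t+a_3st).$$

Let $w$ be one quarter of this number, so that $0<w\le47/4$.

*The capacity is zero.* Put $\Xi_{s,t}=I+\frac12(sM_1+tM_2+st\,M_1M_2)$. Then $\langle I,\Xi_{s,t}\rangle=1$, and summing over the four sign pairs gives (8).

By (8), the symmetric bilinear form

$$(H,H')\mapsto\langle H,A_xH'B_y\rangle-\sum_zw(x,y,z)\langle H,\Xi_z\rangle\langle H',\Xi_z\rangle$$

vanishes when $H'=I$. It therefore suffices to check (9) for traceless $H$. For such $H$ we have $\sum_z\langle H,\Xi_z\rangle^2=\|H\|^2$, so the left side of (9) is at most $\frac{47}4\|H\|^2$. Since $A_x,B_y\succeq4I$, the right side is at least $16\|H\|^2$. Proposition 5 gives $S=0$.

*The bound is positive.* Let $\mathcal S\subset\mathbb R^{3\times3}$ be the four-dimensional space of matrices $(\langle H,A_xB_y\rangle)_{x,y}$. It contains every slice $p(\cdot,\cdot,z)$. Changing basis on both sides from $A_0,A_1,A_2$ to $I,M_1,M_2$ preserves rank, and turns a member of $\mathcal S$ into

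$$\begin{pmatrix}h_0&h_1&h_2\\ h_1&h_0&h_3\\ h_2&-h_3&h_0\end{pmatrix}.$$

Its principal $2\times2$ minors are $h_0^2+h_3^2$, $h_0^2-h_1^2$ and $h_0^2-h_2^2$. They all vanish only for the zero matrix. So $\mathcal S$ contains no matrix of rank one, and in particular no product distribution.

Let $\Delta_1,\dots,\Delta_5$ be an orthonormal basis of $\mathcal S^\perp$ in the standard Euclidean space $\mathbb R^9$. Their entries lie in $[-1,1]$. Using fresh randomness, generate a sign $U_i$ from $(X,Y)$ with conditional mean $\Delta_i(X,Y)$. Then $\mathbb E[U_i|Z]=0$, so $U_i$ is uniform and $I(U_i;Z)=0$.

Now take any $J$, and let $\pi_J$ be the conditional law of $(X,Y)$ given $J$. By Pinsker's inequality,

$$\max_iI(U_i;J)\ge\frac15\sum_{i=1}^5\frac12\,\mathbb E\big[(\Delta_i\cdot\pi_J)^2\big]=\frac1{10}\,\mathbb E\operatorname{dist}(\pi_J,\mathcal S)^2 .$$

Take $V$ constant in the definition of $B_{\rm GA}$, and let $U$ be the best of the $U_i$. This gives

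$$B_{\rm GA}\ge\min_\pi\Big[I_\pi(X;Y)+\tfrac1{10}\operatorname{dist}(\pi,\mathcal S)^2\Big],$$

where $\pi$ ranges over the compact simplex of laws on $\{0,1,2\}^2$. The two terms are continuous and nonnegative. They vanish together only at a product distribution in $\mathcal S$, and there is none. Hence $B_{\rm GA}>0$.

A variable $J$ as in the refined Maurer–Wolf conjecture would give $B_{\rm GA}=0$. So no such $J$ exists, although $S=0$. ∎

## References

1. C. Ling, L. Luzzi, M. R. Bloch, Secret key generation from Gaussian sources using lattice hashing, *Proc. IEEE ISIT*, 2013.
2. L. Luzzi, C. Ling, M. R. Bloch, Optimal rate-limited secret key generation from Gaussian sources using lattices, arXiv:2206.10443.
3. S. Watanabe, Y. Oohama, Secret key agreement from vector Gaussian sources by rate limited public communication, arXiv:1009.5760.
4. U. Maurer, Secret key agreement by public discussion from common information, *IEEE Trans. Inf. Theory* 39 (1993), 733–742.
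5. R. Ahlswede, I. Csiszár, Common randomness in information theory and cryptography, Part I, *IEEE Trans. Inf. Theory* 39 (1993), 1121–1132.
6. U. Maurer, S. Wolf, Unconditionally secure key agreement and the intrinsic conditional information, *IEEE Trans. Inf. Theory* 45 (1999), 499–514.
7. N. Gisin, S. Wolf, Linking classical and quantum key agreement: is there "bound information"?, *CRYPTO 2000*, 482–500.
8. J. Pauwels, N. Gisin, R. Renner, Bipartite bound information exists, arXiv:2607.25838.
9. A. Gohari, V. Anantharam, Information-theoretic key agreement of multiple terminals, Part I, *IEEE Trans. Inf. Theory* 56 (2010).
10. H. Abin, A. Gohari, On the source model key agreement problem, arXiv:2502.00294.
11. A. Orlitsky, A. Wigderson, Secrecy enhancement via public discussion, *Proc. IEEE ISIT*, 1993.
12. A. Gohari, O. Günlü, G. Kramer, Coding for positive rate in the source model key agreement problem, arXiv:1709.05174.
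13. M. Navascués, J. Bae, J. I. Cirac, M. Lewenstein, A. Sanpera, A. Acín, Key distillation from Gaussian states by Gaussian operations, arXiv:quant-ph/0405047.
14. R. F. Werner, M. M. Wolf, Bound entangled Gaussian states, *Phys. Rev. Lett.* 86 (2001), 3658.
15. L. Mišta, N. Korolkova, Gaussian multipartite bound information, arXiv:1108.0578.
16. I. Csiszár, Almost independence and secrecy capacity, *Probl. Inf. Transm.* 32 (1996).
17. A. Rantzer, On the Kalman–Yakubovich–Popov lemma, *Systems Control Lett.* 28 (1996), 7–10.
18. A. Makur, Y. Polyanskiy, Comparison of channels: criteria for domination by a symmetric channel, *IEEE Trans. Inf. Theory* 64 (2018).
19. I. Faisal, Bound entanglement with negative partial transpose exists in every local dimension at least three, arXiv:2611.34921.
20. V. Blakaj, K. Horodecki, S. Poszwa, T. Theurer, M. Winczewski, NPT states with zero distillable secret key, arXiv:2611.37775.
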